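\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Solid hulls of spaces of differentiable functions on the torus.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a finite lower set $S$ of multi-indices, we ask which sequences are
majorized by the Fourier coefficients of a function on $\T^d$ whose derivatives
$\partial^\alpha f$, $\alpha\in S$, are continuous. For $C(\T^d)$ and $C^l(\T^d)$
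the only restriction is Bessel's inequality, by theorems of de Leeuw, Kahane and
Katznelson and of Kislyakov. We prove that this holds for every $S$ if and only
if $d\le 2$. It fails whenever three coordinates vary along some edge of the
convex hull of $S$, and for $d=3$ there is no other obstruction. Consequences for
coefficient multipliers are given.
\end{abstract}

\section{Introduction and first results.}\label{sec1}

This paper deals with the size of the Fourier coefficients of functions in the
space $C^S(\T^d)$ defined by an arbitrary family $S$ of mixed derivatives. By
Bessel's inequality the coefficients lie in a weighted space $\ell^2(w)$, and the
problem is whether every element of $\ell^2(w)$ is majorized by the coefficients
of such a function. We show that the answer is negative in general. For example,
it follows from Theorem \ref{main} that there is a sequence $(c_n)_{n\in\Z^3}$ with
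$$
\sum_{n\in\Z^3}|c_n|^p\big((1+|n_1|)(1+|n_2|)+|n_3|\big)^p<\infty
\quad\mbox{for every } p>1,
$$
such that no $f\in C^1(\T^3)$ with continuous $\partial_1\partial_2f$ satisfies
$|\hat f(n)|\ge|c_n|$ for all $n$. The same theorem gives a geometric obstruction
in every dimension, and it decides the problem for all $S$ in at most three
variables. Proposition \ref{sharp} exhibits a space in four variables for which
no majorant is essentially better than a random choice of signs. Multipliers into
$\ell^p$ are discussed in Section \ref{sec4}.

De Leeuw, Kahane and Katznelson \cite{LKK} proved that every square summable
sequence is majorized by the coefficients of a continuous function. Kislyakov
obtained the same conclusion for the disc and bidisc algebras and for
$C^l(\T^d)$, see \cite{K1}, \cite{K2}. Related results can be found in \cite{K3},
\cite{KST}, \cite{N} and \cite{ST}. We know of no treatment of general mixed
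derivatives. The spaces $C^S$ were studied by Pe\l czy\'nski and Senator
\cite{PS}. Berkson, Bourgain, Pe\l czy\'nski and Wojciechowski \cite{BBPW} showed
that the associated orthogonal projection is of weak type $(1,1)$ when $d=2$,
determined when this is so for derivatives of second order, and found that
multipliers of the form $\psi(\xi_1\xi_2)$ can destroy the weak type. The loss of
weak type does not by itself exclude majorization, as the bidisc algebra shows.
Our negative results use Riesz products with frequencies on a hyperbola, a device
known from the work of Hal\'asz \cite{Ha} and Temlyakov \cite{T}. The passage from
weak type to majorization follows the scheme of \cite{LKK}, \cite{K1} and \cite{K2}.

Let $\T^d=\R^d/\Z^d$, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A {\it smoothness}
is a finite non-empty set $S\subset\N_0^d$ such that $\alpha\in S$,
$\beta\in\N_0^d$ and $\beta\le\alpha$ imply $\beta\in S$. We write
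$D^\alpha=(2\pi i)^{-|\alpha|}\partial^\alpha$ and $Jf=(D^\alpha f)_{\alpha\in S}$.
The space $\C^S$ carries the Euclidean norm, and $\|f\|_{S,p}$ is the norm of $Jf$
in $L^p(\T^d,\C^S)$. The Banach space $C^S(\T^d)$ consists of the functions $f$
with continuous $Jf$, and its norm is $\|f\|_{S,\infty}$. With $0^0=1$, we put
$$
w(n):=\Big(\sum_{\alpha\in S}n^{2\alpha}\Big)^{1/2},\qquad
\ell^p(w):=\{c=(c_n)_{n\in\Z^d}\,:\,wc\in\ell^p\},
$$
so that $\|f\|_{S,2}=\|w\hat f\|_2$. Following \cite{AS}, the {\it solid hull} of
$C^S(\T^d)$ is
$$
\sol(C^S):=\{c\,:\,\mbox{there is } f\in C^S(\T^d)\mbox{ with }
|c_n|\le|\hat f(n)|\mbox{ for all }n\}.
$$
We call such an $f$ a {\it majorant} of $c$. Let $\Lambda_S(N)$ be the infimum of
the numbers $\Lambda$ such that every $c$ supported in $[-N,N]^d$ has a majorant
with $\|f\|_{S,\infty}\le\Lambda\|wc\|_2$. The spectrum of the majorant is not
restricted. The letters $C$ and $\gamma$ denote positive constants which may change
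from line to line and, unless we say otherwise, depend only on $S$.

The following bounds hold for every smoothness. We shall see that each of them is
optimal for some $S$.

\begin{proposition}\label{first}
We have $\ell^1(w)\subset\sol(C^S)\subset\ell^2(w)$, and
$\Lambda_S(N)\le C(\log N)^{1/2}$ for $N\ge2$.
\end{proposition}

\begin{proof}
If $c\in\ell^1(w)$, the series $\sum n^\alpha c_ne^{2\pi in\cdot x}$, $\alpha\in S$,
converge absolutely. The second inclusion follows from
$\|f\|_{S,2}\le\|f\|_{S,\infty}$. For the last assertion, apply the Salem--Zygmund
inequality \cite[Chapter 6]{Ka} to each derivative $D^\alpha$, $\alpha\in S$, of
the random polynomial $\sum\pm c_ne^{2\pi in\cdot x}$.
\end{proof}

\section{The solid hull of $C^S(\T^d)$.}\label{sec2}

Throughout this section $S$ is a smoothness and $P$ is its convex hull. We count
$P$ among its faces. If $G$ is a face and $u\in\R^d$, then $G_u$ is the face of $G$
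on which $x\mapsto u\cdot x$ is maximal. Every face equals $P_u$ for some
$u\in\Z^d$. We denote by $I(G)$ the set of indices $i$ such that $x_i$ is not
constant on $G$, and we call an edge $G$ {\it oblique} if $\#I(G)\ge3$.

\begin{lemma}\label{faces}
Let $G=P_u$. If $u_i<0$, then $x_i=0$ on $G$. If $G$ is an edge with $\#I(G)\ge2$,
the same is true when $u_i=0$, and the direction of $G$ has coordinates of both
signs.
\end{lemma}

\begin{proof}
If $x\in G$, then $x-x_ie_i\in P$. Hence $x_i>0$ is impossible when $u_i<0$, and
when $u_i=0$ it implies that $G$ contains a segment parallel to $e_i$. Thus, for an
edge with $\#I(G)\ge2$, we have $u_i>0$ for all $i\in I(G)$. Its direction is
orthogonal to $u$, which gives the last claim.
\end{proof}

Our negative results rest on the next inequality. Given
$\lambda_1,\dots,\lambda_K\in\Z^d$ and $\eps\in\{-1,0,1\}^K$, we write
$n(\eps)=\sum\eps_k\lambda_k$ and $|\eps|=\sum|\eps_k|$. Let $\Sigma$ be the set of
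all $\eps$ with $\sum\eps_k=1$ and $|\eps|>1$.

\begin{lemma}\label{riesz}
Let $\alpha,\beta\in S$. Assume that the first coordinates of
$\lambda_1,\dots,\lambda_K$ are distinct powers of $4$, and that
$n(\eps)^\beta\ne0$ for $\eps\in\Sigma$. Then, for all $f\in C^S(\T^d)$,
$$
\sum_{k=1}^K|\lambda_k^\alpha\hat f(\lambda_k)|\le2(1+\Theta)\|f\|_{S,\infty},
\qquad\mbox{where}\quad
\Theta:=\sum_{\eps\in\Sigma}2^{-|\eps|}\frac{|n(\eps)^\alpha|}{|n(\eps)^\beta|}.
$$
\end{lemma}

\begin{proof}
Let $\theta_k$ be an argument of $\lambda_k^\alpha\hat f(\lambda_k)$, and put
\begin{align*}
R(x)&:=\frac1{2\pi}\int_0^{2\pi}e^{-is}\prod_{k=1}^K
\big(1+\cos(2\pi\lambda_k\cdot x+\theta_k+s)\big)\,ds\\
&=\sum_{\eps_1+\dots+\eps_K=1}2^{-|\eps|}e^{i\eps\cdot\theta}e^{2\pi in(\eps)\cdot x}.
\end{align*}
Since $n(\eps)\ne0$ for $\eps\ne0$, the product has mean $1$ on $\T^d$. It is
non-negative, so $\|R\|_1\le1$. In $\int D^\alpha f\,\overline R$, the terms with
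$|\eps|=1$ add up to $\frac12\sum|\lambda_k^\alpha\hat f(\lambda_k)|$. The other
terms contribute at most $\Theta\|f\|_{S,\infty}$ in modulus, because
$|n^\beta\hat f(n)|\le\|f\|_{S,\infty}$ for every $n$.
\end{proof}

We turn to the tools for the positive result. Let $V$ be the closure in
$L^2(\T^d,\C^S)$ of the set of all $Jf$, where $f$ is a trigonometric polynomial.
The orthogonal projection $\Pi$ onto $V$ is the Fourier multiplier with matrix
\begin{equation}\label{symbol}
\big(n^{\alpha+\beta}/w(n)^2\big)_{\alpha,\beta\in S}.
\end{equation}
The following lemma adapts the method of \cite{LKK}, \cite{K1} and \cite{K2} to
our setting. We include the proof.

\begin{lemma}\label{scheme}
Assume that $|\{|\Pi h|>s\}|\le A\|h\|_1/s$ for all $s>0$ and all $\C^S$-valued
trigonometric polynomials $h$. Then every $c\in\ell^2(w)$ has a majorant with
$\|f\|_{S,\infty}\le CA\|wc\|_2$.
\end{lemma}

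\begin{proof}
Let $h\in V$, and let $\delta$ be the supremum of $|\langle Jf,h\rangle|$ over the
polynomials with $\|f\|_{S,\infty}\le1$. The Hahn--Banach theorem gives a
$\C^S$-valued measure $\mu$ of norm $\delta$ which acts on all $Jf$ as $h$ does.
Then $\Pi$ maps the Fej\'er means of $\mu$ to those of $h$, and therefore
$$
|\{|h|>s\}|\le\min\big(A\delta/s,\ \|h\|_2^2/s^2\big).
$$
Integration against $\frac43s^{1/3}ds$ yields, for every $\eta>0$,
$$
\|h\|_{4/3}\le4(A\delta\|h\|_2)^{1/2}\le\frac{8A}\eta\,\delta+\frac\eta2\|h\|_2 .
$$
If $\|g\|_{S,4}\le1$, the right hand side also bounds $|\langle Jg,h\rangle|$. By
the separation theorem in $V$, there is a polynomial $f$ with
$\|f\|_{S,\infty}\le8A/\eta$ and $\|f-g\|_{S,2}\le\eta$.

If $b$ is finitely supported, Khintchine's inequality provides signs $\sigma_n$
such that the polynomial with coefficients $\sigma_nb_n$ satisfies
$\|g\|_{S,4}\le2\|wb\|_2$. After a truncation we conclude that, for all
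$b\in\ell^2(w)$ and $0<\eta<1$, there are signs $\sigma$ and a polynomial $f$ with
\begin{equation}\label{approx}
\|f\|_{S,\infty}\le CA\eta^{-1}\|wb\|_2,\qquad
\|w(\hat f-\sigma b)\|_2\le\eta\|wb\|_2 .
\end{equation}

Now let $c\ge0$ and $\|wc\|_2=1$. Put $F_0=0$ and $a_j=\frac12+2^{-j-1}$. Given
$F_j$, let
$$
E_j:=\{n\,:\,|\hat F_j(n)|<a_jc_n\},\qquad r_j:=\|wc1_{E_j}\|_2 .
$$
We apply \eqref{approx} to $b=2c1_{E_j}$ and $\eta=2^{-j-5}$, call the resulting
polynomial $f_j$, and set $F_{j+1}=F_j+f_j$. We have $|\hat F_j+\sigma b|\ge a_jc$
everywhere, so $|\hat f_j-\sigma b|\ge2^{-j-2}c$ on $E_{j+1}$. It follows that
$r_{j+1}\le r_j/4$. Thus $r_j\le4^{-j}$ and $\|f_j\|_{S,\infty}\le CA2^{-j}$, and
$(F_j)$ converges to some $F$ in $C^S(\T^d)$. Since $r_j\to0$, each $n$ belongs to
only finitely many $E_j$. Hence $2F$ is a majorant of $c$.
\end{proof}

Let $k\le3$. For a function $m$ on $(\Z\setminus\{0\})^k$ we denote by $\|m\|_W$
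the weak type $(1,1)$ constant of the multiplier $m$ on trigonometric polynomials
with spectrum in $(\Z\setminus\{0\})^k$, and we write $m\in W$ if it is finite. By
Fubini's theorem, variables on which $m$ does not depend may be ignored. Bounds for
$\|m\|_W$ pass to pointwise limits, and splitting the level $s$ in proportion to the
numbers $\|m_j\|_W^{1/2}$ shows that
\begin{equation}\label{sum}
\Big\|\sum_jm_j\Big\|_W\le\Big(\sum_j\|m_j\|_W^{1/2}\Big)^2 .
\end{equation}

For $t\in\N_0^k$ and a smooth function $g$ on $(\R\setminus\{0\})^k$, we put
$$
\|g\|_t:=\max_{|\kappa|\le5}\ \sup\big\{|\xi^\kappa\partial^\kappa g(\xi)|\,:\,
2^{t_i-1}\le|\xi_i|\le2^{t_i+1}\mbox{ for all }i\big\}.
$$
A {\it bump of scale $t$ and size $a$} is a smooth function $b$ on $\R^k$,
supported where $|\xi_i|\le2^{t_i+1}$ for all $i$, such that
$|\partial^\kappa b|\le a2^{-t\cdot\kappa}$ for $|\kappa|\le5$. Fix a smooth
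$\varphi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $]-2,2[$,
and let $\varphi_s(\xi)=\varphi(2^{-s}\xi)$. In one variable we define
$$
\Delta_sg:=(\varphi_s-\varphi_{s-1})g+g(2^{s-1})\varphi_{s-1}-g(2^s)\varphi_s,
$$
and in $k$ variables $\Delta_t:=\Delta_{t_1}\otimes\dots\otimes\Delta_{t_k}$. Then
$\Delta_tg$ is a bump of scale $t$ and size $C\|g\|_t$. Moreover, $\Delta_tg=0$ if
$g$ is independent of one of its $k$ variables. For a non-empty
$T\subset\{1,\dots,k\}$, we denote by $g_T$ the iterated limit of $g$ as
$\xi_i\to+\infty$, $i\in T$, taken in increasing order of $i$.

\begin{lemma}\label{cz}
Let $\rho\in\N^k$ and $0<\gamma\le1$. Assume that $g$ is bounded, that all the
limits $g_T$ exist, and that $\Delta_tg$ has size $A2^{-\gamma\dist(t,\R\rho)}$ for
every $t\in\N_0^k$. Then
$$
\|g\|_W\le C_{\rho,\gamma}\Big(A+\sup|g|+\sum_{T\ne\emptyset}\|g_T\|_W\Big).
$$
\end{lemma}

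\begin{proof}
For $L\in\N^k$, let $g_L=\sum_{0\le t\le L}\Delta_tg$. The sum telescopes. Hence
$|g_L|\le3^k\sup|g|$, and at a point with $1\le|n_i|\le2^{L_i}$ for all $i$ we have
$$
g_L(n)=\sum_{T\subset\{1,\dots,k\}}(-1)^{\#T}g(n^{T,L}),
$$
where $n^{T,L}$ is obtained by replacing $n_i$ with $2^{L_i}$ for $i\in T$. Letting
$L_1,\dots,L_k$ tend to infinity in turn, we see that it suffices to estimate
$\|g_L\|_W$ uniformly in $L$.

Let $\|x_i\|$ be the distance from $x_i$ to $\Z$. Then
$|x|_\rho=\max_i\|x_i\|^{1/\rho_i}$ defines a translation invariant metric on $\T^k$
for which Lebesgue measure is doubling. By the Calder\'on--Zygmund theorem
\cite[Chapter III]{CW}, convolution with an integrable kernel $K$ has weak type
constant at most $C_\rho B$, provided that $|\hat K|\le B$ and
\begin{equation}\label{horm}
\int_{|x|_\rho\ge2|y|_\rho}|K(x-y)-K(x)|\,dx\le B\quad\mbox{for all }y\ne0.
\end{equation}

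The kernel of a bump of scale $t$ and size $a$ is the periodization of
$2^{t_1+\dots+t_k}K_0(2^{t_1}x_1,\dots,2^{t_k}x_k)$, where
$|K_0(x)|+|\nabla K_0(x)|\le Ca(1+|x|)^{-5}$. Let $|y|_\rho=2^{-s}$. Using in turn
the $L^1$ norm, the gradient and the decay of $K_0$, we bound its contribution to
\eqref{horm} by
$$
Ca\min\Big(1,\ \max_i2^{t_i-s\rho_i},\ \max_i2^{s\rho_i-t_i}\Big).
$$
Let $\tau\rho$ be the point of $\R\rho$ nearest to $t$, and $\delta=|t-\tau\rho|$.
Since all $\rho_i\ge1$, the minimum is at most
$\min(1,2^{\delta-|s-\tau|})\le2^{\gamma(\delta-|s-\tau|)/2}$. With
$a=A2^{-\gamma\delta}$, the contribution is at most
$CA2^{-\gamma(\delta+|s-\tau|)/2}$. The sum of these numbers over $t$ is at most
$C_{\rho,\gamma}A$, for every $s$.
\end{proof}

Assume now that $d\le3$, and fix $\alpha,\beta\in S$. To each face $G$ we attach
the function
$$
m_G(\xi):=\xi^{\alpha+\beta}\Big/\sum_{\kappa\in S\cap G}\xi^{2\kappa}
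\quad\mbox{if }\alpha,\beta\in G,\qquad m_G:=0\quad\mbox{otherwise},
$$
on $(\R\setminus\{0\})^d$. It is bounded by $1$, and it depends only on the
variables $\xi_i$, $i\in I(G)$. Its limit as $\xi_i\to+\infty$ is $m_H$ with
$H=G_{e_i}$.

\begin{lemma}\label{near}
Let $G$ be a face, $t\in\N_0^d$ and $r\ge0$. Then $\|m_G\|_t\le C$, and the
following statements hold.
\begin{itemize}
\item[(i)] If a face $H$ of $G$ contains every $\kappa\in S\cap G$ with
$t\cdot\kappa\ge\max_{x\in G}t\cdot x-r$, then $\|m_G-m_H\|_t\le C2^{-r}$.
\item[(ii)] There is $u\in\R^d$ with $|u-t|\le r$ and
$\|m_G-m_{G_u}\|_t\le C2^{-\gamma r}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\alpha,\beta\in G$. Put $M=\max_{x\in G}t\cdot x$,
$a_\kappa=2^{t\cdot\kappa-M}$ and $\xi_i=2^{t_i}\zeta_i$. Then
$$
m_G(\xi)=a_\alpha a_\beta\zeta^{\alpha+\beta}\Big/
\sum_{\kappa\in S\cap G}a_\kappa^2\zeta^{2\kappa}.
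$$
This expression is smooth in $(a,\zeta)$ near the compact set given by
$a_\kappa\ge0$, $\max a_\kappa=1$ and $1/2\le|\zeta_i|\le2$. This proves the first
bound. In (i), $m_H$ is obtained by moving some $a_\kappa<2^{-r}$ to $0$, so the
mean value theorem applies.

For (ii), let $E=\{\kappa\in S\cap G:t\cdot\kappa\ge M-\gamma r\}$ and consider the
inequalities $u\cdot(\kappa'-\kappa)\le0$, $\kappa\in E$, $\kappa'\in S\cap G$. The
point $t$ violates each of them by at most $\gamma r$. By Hoffman's theorem
\cite{Ho}, the distance to the solution set of a consistent finite system of linear
inequalities is at most a constant times the largest violation. Only finitely many
systems occur here. Hence, if $\gamma$ is small enough, there is a solution $u$
with $|u-t|\le r$. Then $E\subset G_u$, and (i) gives the conclusion.
\end{proof}

We can now state our main result.

\begin{theorem}\label{main}
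Let $S\subset\N_0^d$ be a smoothness with convex hull $P$.
\begin{itemize}
\item[(a)] If $P$ has an oblique edge, there is a sequence in
$\bigcap_{p>1}\ell^p(w)$ which has no majorant in $C^S(\T^d)$. Moreover, for all
large $N$,
\begin{equation}\label{lower}
\Lambda_S(N)\ge\gamma\Big(\frac{\log N}{\log\log N}\Big)^{1/2}.
\end{equation}
\item[(b)] If $d\le3$ and $P$ has no oblique edge, then $\sol(C^S)=\ell^2(w)$ and
$\sup_N\Lambda_S(N)<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
There are no oblique edges when $d\le2$. In that case (b) also follows from Lemma
\ref{scheme} and the two-dimensional theorem of \cite{BBPW}, although the proof
below does not use that theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Steps 1 and 2 prove (a), and Steps 3 and 4 prove (b).

\medskip\noindent
\textbf{Step 1.} \textit{If $P$ has an oblique edge, then for every $K\ge2$ there
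is a set $E_K\subset\Z^d$ of $K$ points, whose coordinates lie between $0$ and
$2^{CK\log K}$, such that
\begin{equation}\label{sidon}
\sum_{n\in E_K}w(n)|\hat f(n)|\le C\|f\|_{S,\infty},\qquad f\in C^S(\T^d).
\end{equation}}

Let the edge be $G=P_u$ with $u\in\Z^d$. Let $\alpha,\beta\in S$ be its endpoints,
$v=\beta-\alpha$ and $Z=\{i:u_i\le0\}$. By Lemma \ref{faces}, $\alpha_i=\beta_i=0$
for $i\in Z$. At least three coordinates of $v$ are non-zero, so two of them have
the same sign. After renumbering the variables, and interchanging $\alpha$ and
$\beta$ if necessary, we have $v_1,v_2>0$.

Let $q$ be the least integer with $4^q\ge K$. For $k=1,\dots,K$ we put
$$
t_k:=BKq\,u+kq\,(v_2e_1-v_1e_2),
$$
where $B\in\N$ depends only on $S$. Then $t_k\cdot v=0$. We have
$u\cdot(\alpha-\kappa)\ge1$ for $\kappa\in S\setminus G$. Hence we can choose $B$ so
large that $t_k\cdot\kappa\le t_k\cdot\alpha$ for all $\kappa\in S$, and
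$t_{k,i}\ge0$ for all $i\notin Z$. Define $\lambda_k\in\Z^d$ by
$$
\lambda_{k,i}:=4^{t_{k,i}}\quad(i\notin Z),\qquad\lambda_{k,i}:=0\quad(i\in Z),
$$
and let $E_K=\{\lambda_1,\dots,\lambda_K\}$. The coordinates have the required
size, and $w(\lambda_k)\le(\#S)^{1/2}\lambda_k^\alpha$. By Lemma \ref{riesz}, it
remains to bound $\Theta$.

Let $\eps\in\Sigma$ and $n=n(\eps)$, and let $a<b$ be the first and the last index
in the support of $\eps$. Since $\sum\eps_k=1$, the coordinates $n_i$, $i\ge3$, are
the same as those of every $\lambda_k$. The numbers $\lambda_{k,1}$ increase and the
numbers $\lambda_{k,2}$ decrease, with ratio at least $4$. Therefore
$|n_1|\ge\lambda_{b,1}/2$ and $|n_2|\ge\lambda_{a,2}/2$. As
$\lambda_a^\beta=\lambda_a^\alpha$, we obtain
$$
\frac{|n^\beta|}{|n^\alpha|}\ge2^{-v_1-v_2}
\Big(\frac{\lambda_{b,1}}{\lambda_{a,1}}\Big)^{v_1}\ge2^{-v_1-v_2}4^{q(b-a)} .
$$
For fixed $a$ and $b$, the sum of the weights $2^{-|\eps|}$ is at most $2^{b-a}$.
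Consequently
$$
\Theta\le2^{v_1+v_2}K\sum_{j\ge1}(2\cdot4^{-q})^j\le2^{v_1+v_2+2}K4^{-q}\le C .
$$

\medskip\noindent
\textbf{Step 2.} \textit{Statement (a) holds.}

Let $c=w^{-1}\sum_{j\ge1}j2^{-j}1_{E_{2^j}}$. For $p>1$ we have
$\|wc\|_p\le\sum_jj2^{-j(1-1/p)}<\infty$. By \eqref{sidon}, a majorant $f$ of $c$
would satisfy $j\le C\|f\|_{S,\infty}$ for every $j$, which is impossible.

Next, $c=w^{-1}1_{E_K}$ has $\|wc\|_2=K^{1/2}$, while each of its majorants has
norm at least $K/C$. Hence $\Lambda_S(N)\ge K^{1/2}/C$ whenever
$N\ge2^{CK\log K}$, and \eqref{lower} follows.

\medskip\noindent
\textbf{Step 3.} \textit{Under the assumptions of (b), $m_G\in W$ for every face $G$
and all $\alpha,\beta\in S$.}

We use induction on $\dim G$, and we may assume that $\alpha,\beta\in G$. For a
vertex, $m_G$ is constant. Otherwise let $k=\#I(G)$, and discard the variables
outside $I(G)$. They affect neither the symbols nor the faces in Lemma \ref{near},
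so from now on $t$, $u$ and $\xi$ have $k$ coordinates.

Our assumptions give $\#I(H)\le\dim H+1$ for every face $H$. Thus $\dim G$ is $k$
or $k-1$. Also, if $H$ is a face of $G$ with $\dim H\le k-2$, then $m_H$ is
independent of some variable, and $\Delta_tm_H=0$. Suppose next that $H$ is a face
of $G$ of dimension $k-1$, orthogonal to $\rho\ne0$. Then $H_u$ is a proper face of
$H$ for $u\notin\R\rho$. Lemma \ref{near}, applied to $H$ with
$r=\dist(t,\R\rho)/2$, shows that
\begin{equation}\label{line}
\Delta_tm_H\ \mbox{ has size }\ C2^{-\gamma\dist(t,\R\rho)} .
\end{equation}
We distinguish three cases.

\smallskip
{\it Case 1: $\dim G=k$.} Let $H_1,\dots,H_l$ be the facets of $G$ whose outer
normals $\rho_1,\dots,\rho_l$ lie in $[0,\infty[^k$, and put
$g=m_G-\sum_jm_{H_j}$. We claim that $\Delta_tg$ has size $C2^{-\gamma|t|}$. Choose
$0<\eta<1$ so small that every $t\in\N_0^k\setminus\{0\}$ has the following three
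properties. Its distance from the outer normal ray of each of the other facets
exceeds $\eta|t|$. There is at most one $j$ with $\dist(t,\R\rho_j)\le\eta|t|$. For
such a $j$, all $\kappa\in(S\cap G)\setminus H_j$ satisfy
$t\cdot\kappa<\max_{x\in G}t\cdot x-\eta|t|$. The last two requirements can be met
because $t\cdot\rho_j\ge0$, so that $t/|t|$ is then close to $\rho_j/|\rho_j|$.

If there is such a $j$, we estimate $m_G-m_{H_j}$ by Lemma \ref{near} (i), and the
remaining terms by \eqref{line}. If there is none, \eqref{line} takes care of all
the $m_{H_j}$. For $m_G$ we then use Lemma \ref{near} (ii) with $r=\eta|t|$. The
resulting $u$ is non-zero and is not an outer normal of a facet, so
$\dim G_u\le k-2$ and $\Delta_tm_{G_u}=0$. This proves the claim.

Each $g_T$ is a linear combination of symbols of proper faces of $G$. Lemma
\ref{cz} with $\rho=(1,\dots,1)$ and the induction hypothesis give $g\in W$, and
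hence $m_G\in W$.

\smallskip
{\it Case 2: $\dim G=1$ and $k=2$.} By Lemma \ref{faces}, $G$ has direction
$(a,-b)$ with coprime $a,b\in\N$. Thus $m_G=\psi(z)$, where $z=\xi_1^a\xi_2^{-b}$
and $\psi$ is a rational function without poles on the circle
$\widehat\R=\R\cup\{\infty\}$. We show that, for every smooth $\psi$ on
$\widehat\R$,
\begin{equation}\label{edge}
\|\psi(z)\|_W\le C\|\psi\|_{C^5(\widehat\R)} .
\end{equation}
Indeed, the distance in $\|\cdot\|_t$ from $\psi(z)$ to one of the constants
$\psi(0)$, $\psi(\infty)$ is at most $C\|\psi\|_{C^5}2^{-|at_1-bt_2|}$, and all the
limits at infinity are constant. So \eqref{edge} follows from Lemma \ref{cz} with
$\rho=(b,a)$.

\smallskip
{\it Case 3: $\dim G=2$ and $k=3$.} Now $S$ contains $0,e_1,e_2,e_3$, so $G$ is a
facet of $P$. By Lemma \ref{faces} it has an outer normal $\rho\in\N_0^3$. At most
one coordinate of $\rho$ vanishes, since no $x_i$ is constant on $G$. If none
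vanishes, then \eqref{line} with $H=G$, Lemma \ref{cz} and the induction hypothesis
give $m_G\in W$.

Suppose finally that $\rho_3=0$, say. The edges of $G$ are orthogonal to $\rho$ and
not oblique. Hence each of them is parallel to $e_3$ or to $(a,-b,0)$, where
$a,b\in\N$ are coprime and $a\rho_1=b\rho_2$. So $G$ is a rectangle. For a suitable
vertex $\kappa_0$ and some $M\in\N$, the points of $S\cap G$ have the form
$\kappa_0+j(a,-b,0)-le_3$ with integers $0\le j\le M$ and $l\ge0$, and the pairs
$(j,l)=(0,0)$ and $(M,0)$ occur. With $z=\xi_1^a\xi_2^{-b}$ and $y=1/\xi_3$ we get
$$
m_G=\psi(z,y)=z^{j_0}y^{l_0}\Big/\sum_{(j,l)}z^{2j}y^{2l},
\qquad0\le j_0\le2M,\quad l_0\ge0 .
$$
The denominator is at least $1+z^{2M}$, so $\psi$ is smooth on
$\widehat\R\times[-1,1]$. Taylor's formula in $y$ gives smooth functions
$\psi_0,\dots,\psi_3$ such that
$$
m_G(n)=\psi_0(z)+\frac{\psi_1(z)}{n_3}+\frac{\psi_2(z)}{n_3^2}
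+\sum_{\nu\ne0}\frac{\psi_3(z,1/\nu)}{\nu^3}\,1_{\{n_3=\nu\}} .
$$
The sequences $1/n_3$ and $1/n_3^2$ are square summable, so they define bounded
multipliers of $L^1$. Each $1_{\{n_3=\nu\}}$ defines a contraction of $L^1$. By
\eqref{edge}, the first three terms are in $W$, and the term with index $\nu$ has
weak type constant at most $C|\nu|^{-3}$. Now \eqref{sum} yields $m_G\in W$.

\medskip\noindent
\textbf{Step 4.} \textit{Statement (b) holds.}

Split a $\C^S$-valued trigonometric polynomial as $h=\sum_Zh_Z$, where $h_Z$
contains the frequencies $n$ with $\{i:n_i=0\}=Z$. Then $\|h_Z\|_1\le2^d\|h\|_1$. On
the spectrum of $h_Z$, the entries of \eqref{symbol} are the symbols $m_G$ of the
face $G=\{x\in P:x_i=0\mbox{ for }i\in Z\}$. By Step 3, $\Pi$ is of weak type
$(1,1)$. Lemma \ref{scheme} and Proposition \ref{first} complete the proof.
\end{proof}

\begin{remark}
We do not know whether (b) is true for $d\ge4$. Step 3 uses the inequality
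$\#I(G)\le\dim G+1$. In four variables it can fail without any oblique edge, for
instance for the smoothness generated by $\partial_i\partial_j$, $i\in\{1,2\}$,
$j\in\{3,4\}$. Nor do we have a description of the solid hull in case (a).
\end{remark}

\section{Examples.}\label{sec3}

We first apply Theorem \ref{main} to some concrete spaces. We then show that the
upper bound for $\Lambda_S(N)$ in Proposition \ref{first} can be attained.

\begin{corollary}\label{dim}
The equality $\sol(C^S)=\ell^2(w)$ holds for every smoothness $S\subset\N_0^d$ if
and only if $d\le2$.
\end{corollary}

\begin{proof}
For $d\le2$ we use Theorem \ref{main} (b). For $d\ge3$, let
$S=\{0,e_1,\dots,e_d,e_1+e_2\}$. The vector $u=(1,1,2,1,\dots,1)$ exposes the edge
from $e_3$ to $e_1+e_2$, which is oblique.
\end{proof}

The case $d=3$ of this proof is the example of Section \ref{sec1}. On the positive
side, Theorem \ref{main} (b) applies to
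$$
S=\{\alpha\in\N_0^3\,:\,|\alpha|\le l,\ \alpha_i\le l_i\mbox{ for }i=1,2,3\}
$$
for all $l,l_1,l_2,l_3\in\N$. Here $P$ is a box cut by one half-space, so every edge
lies in a plane on which some $x_i$ is constant.

\begin{proposition}\label{sharp}
Let $S=\big(\{0,1\}^3\times\{0\}\big)\cup\{e_4\}$ be the smoothness generated by
$\partial_1\partial_2\partial_3$ and $\partial_4$. Then, for $N\ge2$,
$$
\gamma(\log N)^{1/2}\le\Lambda_S(N)\le C(\log N)^{1/2}.
$$
\end{proposition}

\begin{proof}
Only the lower bound has to be proved. Let $b\in\N$ be even. For integers
$0\le i,j<b$ we put
$$
\tau(i,j):=\big(bi+j,\ bj-i,\ -(b-1)i-(b+1)j\big).
$$
The three coordinates add up to $0$. Each of them is an injective function of
$(i,j)$; for the third one, note that $b-1$ and $b+1$ are coprime. The map
$(i,j)\mapsto(\tau_1,\tau_2)$ multiplies distances by $(b^2+1)^{1/2}$. Hence two
distinct vectors $\tau$ differ by at least $b/2$ in one of the first two
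coordinates.

Let $L=2b^2$. We apply Lemma \ref{riesz}, with $\alpha=e_4$ and $\beta=(1,1,1,0)$,
to the $b^2$ points
$$
\lambda=\big(4^{L+\tau_1},\,4^{L+\tau_2},\,4^{L+\tau_3},\,4^{3L}\big)\in\N^4 .
$$
They satisfy $w(\lambda)\le3\lambda^\alpha$. Given $\eps\in\Sigma$, let $X$ be the
set of vectors $\tau$ in its support, and let $r=\sum_{l=1}^3\max_X\tau_l$. As in
Step 1 above,
$$
|n(\eps)^\beta|\ge\tfrac18\,4^r\,|n(\eps)^\alpha| .
$$
For every $\tau'\in X$ we have $r=\sum_l(\max_X\tau_l-\tau'_l)$. Therefore
$r\ge\max_X\tau_l-\min_X\tau_l$ for each $l$. In particular $r\ge b/2$, and the
values of $\tau_1$ on $X$ lie among $r+1$ consecutive integers, the first of which
can be chosen in at most $b^2$ ways. So the sum of the weights $2^{-|\eps|}$ for a
given $r$ is at most $b^22^{r+1}$, and
$$
\Theta\le16b^2\sum_{r\ge b/2}2^{-r}\le C .
$$
Thus \eqref{sidon} holds for a set of $b^2$ points whose coordinates are at most
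$4^{6b^2}$. As in Step 2, we get $\Lambda_S(N)\ge b/C$ for $N\ge4^{6b^2}$. Since
always $\Lambda_S(N)\ge1$, the lower bound follows.
\end{proof}

\section{The space of multipliers $(C^S(\T^d),\ell^p)$.}\label{sec4}

We end with an application to coefficient multipliers. We denote by
$(C^S(\T^d),\ell^p)$ the set of all sequences $\mu$ such that
$(\mu_n\hat f(n))_n\in\ell^p$ for every $f\in C^S(\T^d)$. For $p\ge2$ these are
exactly the sequences with $\mu/w$ bounded. This follows from Bessel's inequality
and from testing on single characters. For $p<2$ the answer depends on the shape of
$P$.

\begin{theorem}\label{mult}
Let $1\le p<2$ and $r=2p/(2-p)$.
\begin{itemize}
\item[(a)] If $P$ has an oblique edge, there is $\mu\in(C^S(\T^d),\ell^p)$ such that
$\mu/w\notin\ell^s$ for every $s<\infty$.
\item[(b)] If $d\le3$ and $P$ has no oblique edge, then
$\mu\in(C^S(\T^d),\ell^p)$ if and only if $\mu/w\in\ell^r$.
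\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\mu=w\sum_{j\ge1}j^{-2}1_{E_{2^j}}$. By \eqref{sidon}, $\mu$ is a
multiplier into $\ell^1\subset\ell^p$. On the other hand,
$\|\mu/w\|_s\ge j^{-2}2^{j/s}$ for every $j$.

(b) By Theorem \ref{main} (b), $\mu$ is a multiplier if and only if $\mu/w$
multiplies $\ell^2$ into $\ell^p$. By H\"older's inequality and its converse, this
means that $\mu/w\in\ell^r$.
\end{proof}

The choice $\mu=1$ and $p=1$ gives a criterion for absolute convergence.

\begin{corollary}
Let $d\le3$, and assume that $P$ has no oblique edge. Then all functions in
$C^S(\T^d)$ have absolutely convergent Fourier series if and only if
$\sum_{n\in\Z^d}w(n)^{-2}<\infty$.
\end{corollary}

\end{document}
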